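\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
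\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\Fi}{F_\infty}
\newcommand{\La}{\Lambda}

\begin{document}

\title{On supersingular reductions of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Elkies' theorem on supersingular primes for
the modular curves of $\cD$-elliptic sheaves over $\F_q(T)$, $q$ odd:
an algebraic point which is real, in a suitable sense, at $\infty$ or
at a ramified place has infinitely many supersingular reductions.
The genus of the curve is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Elkies \cite{E1}, \cite{E2} proved that an elliptic curve over a number
field with a real place has infinitely many supersingular primes. His
proof evaluates class polynomials, so it needs a coordinate on the
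modular curve. For this reason its extensions to other modular and
Shimura curves were long confined to curves which have genus $0$, or
have an Atkin--Lehner quotient of genus $0$; cf.\ \cite{BG},
\cite{Jao}, \cite{LMPT}, \cite{Sadykov}. Over number fields the
genus-zero assumption was removed very recently by Chen \cite{Chen}.

Let $F=\F_q(T)$ with $q$ odd. Elkies' method was adapted to rank-$2$
Drinfeld modules over $F$ by Brown \cite{Brown} and David \cite{David},
and Poonen \cite{Poonen} found that some of these modules have no
supersingular primes at all. The quaternionic counterparts of Drinfeld
modules are the $\cD$-elliptic sheaves of Laumon, Rapoport and Stuhler
\cite{LRS}. They are parametrized by curves $X^R$, where $R$ is the
ramification set of the quaternion algebra. Here a coordinate is almost
never available. By Papikian's genus formula \cite{PapGenus} and his
classification of the hyperelliptic $X^R$ \cite{PapHyp}, the quotient
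of $X^R$ by an involution can have genus $0$ only if the discriminant
has degree at most $3$.

In this paper we prove the analogue of Elkies' theorem for every $R$
(Theorem \ref{thm-main}). Its simplest case reads as follows
(Corollary \ref{cor-main}). Suppose $R$ contains a place of even
degree, $w_\fa$ is an Atkin--Lehner involution, and $L$ is a finite
extension of $F$ which embeds into the completion $\Fi$. Then every
$L$-rational point of $X^R/w_\fa$ has supersingular reduction at
infinitely many places. To our knowledge, no result of this kind has
been published for points of $X^R$ without complex multiplication.

\section{Notation}

Throughout, $q$ is odd, $F=\F_q(T)$, and $\infty$ is the pole of $T$.
For a place $v$ of $F$, let $F_v$ be the completion, $\cO_v$ its ring
of integers, $\varpi_v$ a uniformizer, and $\C_v$ the completion of an
algebraic closure of $F_v$. The group $\PGL_2(F_v)$ acts on the
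Drinfeld half-plane $\Omega_v=\C_v-F_v$. If $z\in\C_v$ is quadratic
over $F_v$, its conjugate is written $\bar z$. If $M$ is an extension
of $F$, then $M_v=M\otimes_FF_v$. Embeddings of fields are $F$-linear.

Fix a non-empty set $R$ of finite places, of even cardinality, and put
$\Sigma=R\cup\{\infty\}$. Let $\A$ be the adele ring of $F$, let
$\A^\Sigma$ be the ring of adeles away from $\Sigma$, and put
$$
\bG=\PGL_2(\A^\Sigma).
$$
For $v\in\Sigma$, let $D^v$ be the quaternion algebra over $F$ whose
ramification set is $\Sigma-\{v\}$. It is a division algebra, and
$D:=D^\infty$ is ramified at $R$. Let $G^v$ be the multiplicative group
of $D^v$ modulo its center, viewed as an algebraic group over $F$. The
quotient $G^v(F)\backslash G^v(\A)$ is compact. We identify
$D^v\otimes F_v$ with $\M_2(F_v)$, and $G^v(\A^\Sigma)$ with $\bG$.

A \textit{cycle} on a set is a finite formal $\Z$-linear combination of
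its elements. A function with values in an abelian group is extended to
cycles by linearity. In particular $f(\sum n_yy)=\prod f(y)^{n_y}$ for
a rational function $f$.

\section{Preliminaries}

Let $X^R$ be the coarse moduli curve over $F$ of $\cD$-elliptic sheaves
with pole $\infty$, where $\cD$ is a sheaf of maximal orders in $D$.
Let $W\cong(\Z/2\Z)^{\#R}$ be its group of Atkin--Lehner involutions;
see \cite[\S\S3--4]{PapHyp}. Add level structures away from $\Sigma$,
and divide by the action of the center and of the groups
$(D\otimes F_x)^\times$, $x\in R$. This gives a tower of smooth
projective curves $X_K$ over $F$, indexed by the compact open subgroups
$K\subset\bG$, together with a right action of $\bG$, defined over $F$,
on $\bX=\varprojlim X_K$; see \cite[\S\S4--7]{LRS}. The curves $X_K$
need not be geometrically connected. For
$K=\prod_{o\notin\Sigma}\PGL_2(\cO_o)$ we have $X_K=X^R/W$. The image
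of a point $P$ of $\bX$ in $X_K$ is denoted by $P_K$.

\begin{thm}\label{thm-unif}
For each $v\in\Sigma$ there are isomorphisms of rigid-analytic curves
over $F_v$
$$
(X_K\otimes_FF_v)^{\mathrm{an}}\cong
G^v(F)\backslash(\Omega_v\times\bG/K),
$$
compatible with change of $K$ and with the action of $\bG$.
\end{thm}
\begin{proof}
For $v=\infty$ this is due to Blum and Stuhler \cite[Ch.~4]{BS}, and
for $v\in R$ to Hausberger \cite[\S8]{Hausberger}; see also
\cite{PapLocal}. The unramified twist in the second case is a twist by
the Atkin--Lehner involution at $v$, which is trivial on $X_K$.
\end{proof}

Thus $\bX(\C_v)=G^v(F)\backslash(\Omega_v\times\bG)$. We write its
points as $[z,g]$. The Galois group of $F_v$ acts through the
coordinate $z$. The map $z\mapsto[z,g]_K$ is the quotient by the
discrete group $G^v(F)\cap gKg^{-1}$, so it is \'etale at each point
whose stabilizer in this group is trivial.

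The elements of $D^v$ having the column vector $(z,1)$ as an eigenvector
form a subfield. It is either $F$ or a quadratic extension $M$ of $F$.
In the second case we say that $z$, $[z,g]$ and $[z,g]_K$ \textit{have
CM by $M$}; then $F_v(z)\cong M_v$. The stabilizer of $[z,g]$ in $\bG$
is trivial in the first case and is $g^{-1}(M^\times/F^\times)g$ in the
second. This stabilizer determines $M$, because
$M\cong F\bigl(\sqrt{1-4\Nr(\alpha)/\Tr(\alpha)^2}\bigr)$ for
$\alpha\in M-F$ of non-zero trace. Hence the countable set of points of
$X_K(\C_v)$ with CM by $M$ is stable under $\Aut(\C_v/F)$, and so
consists of algebraic points. For the same reason, whether an algebraic
point has CM by $M$ depends neither on $v$ nor on the embedding
$\bar F\to\C_v$. Finally, since $F_v/F$ is separable, an algebraic
point defined over $F_v^\sep$ is defined over $F^\sep$. This applies to
all CM points.

Let $o\notin\Sigma$, and let $\bar o$ be a place of $\bar F$ above $o$.
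The curve $X^R$ has good reduction at $o$, and its geometric points in
characteristic $o$ are either ordinary or supersingular. A point of
$X^R(\bar F)$ is called ordinary or supersingular at $\bar o$ according
to its reduction. This depends only on its image in $X^R/W$, so it
makes sense for points of $\bX(\bar F)$. We call $o$ a
\textit{supersingular place} of $P$ if $P$ is supersingular at some
$\bar o$ above $o$.

\begin{thm}\label{thm-red}\hfill
\begin{enumerate}
\item Whether a point of $\bX(\bar F)$ is supersingular at $\bar o$
depends only on its $\bG$-orbit.
\item A point with CM by $M$ is supersingular at $\bar o$ if $o$ does
not split in $M$.
\item Fix $K$. If $S\supset\Sigma$ is a sufficiently large finite set
of places, then $X_K$ has a smooth projective model $\cX$ over the ring
of $S$-integers, and each fibre $\cX_o$ has a dense open subset
$\cX_o^\ord$ such that a point is ordinary at $\bar o$ if and only if
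it specializes into $\cX_o^\ord$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S\S4--7, \S\S9--10]{LRS} and \cite[\S\S3--4]{PapGenus}. The
group $\bG$ acts by isogenies, which gives (1). For (2), the field $M$
embeds into the endomorphism algebra of the reduction, while the
endomorphism algebra of an ordinary sheaf is a quadratic field in which
$o$ splits.
\end{proof}

We will always take $S$ so large that
$K=K_S\times\prod_{o\notin S}K_o$ with $K_o=\PGL_2(\cO_o)$. For
$o\notin S$, the \textit{Hecke operator} $\tau_o$ acts on cycles of
geometric points of $X_K$ by
$$
\tau_oQ_K=\sum_h(Qh)_K,
$$
where $hK_o$ runs through the neighbors of $K_o$ in the Bruhat--Tits
tree of $\PGL_2(F_o)$. This defines an action of the polynomial ring
$\T=\Z[\tau_o:o\notin S]$ which commutes with the Galois action. A
point $y'$ occurs in $\tau_oy$ if and only if $y$ occurs in $\tau_oy'$.

\section{Main result}

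\begin{defn}
Let $v\in\Sigma$. A point $P\in\bX(\bar F)$ is \textit{real at $v$} if,
for some embedding $\bar F\to\C_v$, we have $P=[z,g]$ with
$$
[F_v(z):F_v]=2\qquad\text{and}\qquad\bar z\in G^v(F)z.
$$
This depends only on the $\bG$-orbit of $P$, so it also makes sense for
points of $X^R(\bar F)$.
\end{defn}

The second condition says that $P$ is isogenous to its conjugate. Over
the real numbers the first condition would be automatic.

\begin{thm}\label{thm-main}
If $P\in X^R(\bar F)$ is real at some place in $R\cup\{\infty\}$, then
$P$ has infinitely many supersingular places.
\end{thm}

\begin{cor}\label{cor-main}
Suppose $R$ contains a place of even degree, and let $w_\fa\in W$. If
the image of $P\in X^R(\bar F)$ in $X^R/w_\fa$ is rational over a
finite extension of $F$ which embeds into $\Fi$, then $P$ has
infinitely many supersingular places.
\end{cor}

As in \cite{E1} and \cite{E2}, we apply quadratic reciprocity to a
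function whose zeros and poles are CM points. We do not construct this
function explicitly, and we do not compute any local symbol. Instead we
fix one CM field and apply Hecke operators both to the CM points and to
$P$. The obstruction coming from the Picard group, and most of the
local symbols, factor through finitely generated quotients of $\T$. The
symbol at the real place does not, because it extends to a function on
a torus which has singularities. The passage to the torus is an
elementary case of the Brauer homomorphism of Treumann and Venkatesh
\cite{TV}. To keep the singularities from cancelling, we work over the
field of moduli of the isogeny class of $P$, an idea familiar from
\cite{E3}.

\vspace{0.1in}

For CM points the theorem follows from Theorem \ref{thm-red}(2). From
now on $P\in\bX(\bar F)$ is a point without CM which is real at $v$.
\textit{We assume that $P$ has only finitely many supersingular
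places}, and we will derive a contradiction. Fix an embedding for which
$P=[z,g]$ and $\bar z=\gamma z$ with $\gamma\in G^v(F)$. Note that $P$
is defined over $F^\sep$.

Since $\gamma^2z=z$ and $P$ has no CM, $\gamma$ has order $2$. Hence it
is represented by an element $i\in D^v$ of reduced trace $0$. Put
$E=F(i)$, and let $H$ be the torus over $F$ with
$H(F)=E^\times/F^\times$.

\begin{notn}\label{notn-L}
The elements $\sigma\in\Gal(F^\sep/F)$ with $\sigma P\in P\bG$ form an
open subgroup. Let $L$ be its fixed field. As $P$ has trivial
stabilizer, the equation $\sigma P=P\rho(\sigma)$ defines a continuous
homomorphism $\rho:\Gal(F^\sep/L)\to\bG$. Fix a compact open subgroup
$K$ containing the image of $\rho$. Then $P_K\in X_K(L)$. Fix $S$ and
$\cX$ as in Section 3, with $S$ containing all supersingular places of
$P$.

For each place $\nu$ of $L$ above a place $u\in\Sigma$, choose an
embedding $\iota_\nu:F^\sep\to\C_u$ inducing $\nu$, and write
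$\iota_\nu P=[z_\nu,g_\nu]$. Then $F_u(z_\nu)$ is a finite separable
extension of $F_u$ containing $L_\nu$. For the place $\nu_0$ induced by
the embedding fixed above we take $(z_{\nu_0},g_{\nu_0})=(z,g)$.
\end{notn}

\begin{lem}\label{lem-distinct}
If $\nu\mid v$ and $z_\nu\in G^v(F)z$, then $\nu=\nu_0$.
\end{lem}
\begin{proof}
Write $\iota_\nu=\iota_{\nu_0}\sigma$ with $\sigma\in\Gal(F^\sep/F)$.
The hypothesis says that $\sigma P\in P\bG$. Hence $\sigma$ fixes $L$.
\end{proof}

\begin{lem}\label{lem-M}
There is $j\in D^v$ with $ij=-ji$ such that $M=F(j)$ is a quadratic
field with the following properties:
\begin{enumerate}
\item $M_v\cong F_v(z)$, and $M_u$ is a field for all $u\in\Sigma$;
\item every place in $S-\Sigma$ splits in $M$;
\item for $u\in\Sigma$ and $g'\in\bG$, the map $z'\mapsto[z',g']_K$ is
\'etale at all points of $\Omega_u$ with CM by $M$.
\end{enumerate}
\end{lem}
\begin{proof}
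The elements anticommuting with $i$ form a line $Ej_0$, and
$(ej_0)^2=\Nr(e)j_0^2$. We choose $e\in E$ by weak approximation.

Let $j_v\in\M_2(F_v)$ be a non-zero element of trace $0$ fixing $z$ and
$\bar z$. Since $i$ exchanges its two eigenlines, $j_v\in E_vj_0$. We
take $j$ close to $j_v$. This gives (1), as $D^v$ is ramified at
$\Sigma-\{v\}$. At a place $o\notin\Sigma$ the algebra $D^v$ is split,
so $j_0^2$ is a norm from $E_o$. We can therefore make $j^2$ a square at
all $o\in S-\Sigma$, which is (2). Finally, choose $o_0\notin S$ split
in $E$, and make the valuation of $j^2$ at $o_0$ odd.

Then $M$ is ramified at $o_0$, so its field of constants is $\F_q$.
The map $\alpha\mapsto\alpha^2/\Nr(\alpha)$ identifies
$M^\times/F^\times$ with the elements of norm $1$ in $M$. Hence the
class of $j$ is the only non-trivial torsion element of
$M^\times/F^\times$. It is not conjugate to an element of $K_{o_0}$, because
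$\Nr(j)$ has odd valuation at $o_0$. Thus the finite groups
$(M^\times/F^\times)\cap g'Kg'^{-1}$ are trivial, and (3) follows.
\end{proof}

For $u\in\Sigma$ we regard $M_u$ as a subfield of $\C_u$. Put $m=j^2$,
and fix $\sqrt m\in M_v$. Let $z_j\in\Omega_v$ be the point such that
$j$ has eigenvalue $\sqrt m$ on $(z_j,1)$.

\begin{lem}\label{lem-mirror}
The set $\{z'\in M_v-F_v:\ \overline{z'}=\gamma z'\}$ is the orbit
$H(F_v)z_j$. Its points with CM by $M$ form the orbit $H(F)z_j$.
\end{lem}
\begin{proof}
To $z'\in M_v-F_v$ attach the unique $j'\in\M_2(F_v)$ having eigenvalue
$\sqrt m$ on $(z',1)$. This is a $\PGL_2(F_v)$-equivariant bijection
onto the set of matrices with square $m$, and it sends $\overline{z'}$
to $-j'$. Hence $\overline{z'}=\gamma z'$ if and only if $ij'=-j'i$,
that is, $j'=ej$ with $e\in E_v$ of norm $1$. By Hilbert's Theorem 90
these are the elements $tjt^{-1}$, $t\in E_v^\times$. The point $z'$
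has CM by $M$ if and only if $j'\in D^v$. This means that $e\in E$, and
then we can take $t\in E^\times$.
\end{proof}

\begin{notn}
For each $o\notin S$ which splits in $E$, choose a uniformizer $t_o$ in
$H(F_o)\cong F_o^\times$. These elements freely generate an abelian
group $\La\subset H(\A^\Sigma)$. Define a ring homomorphism
$$
s:\T\to\F_2[\La],\qquad
s(\tau_o)=\begin{cases}
t_o+t_o^{-1}, & \text{if $o$ splits in $E$;}\\
0, & \text{otherwise.}
\end{cases}
$$
The ring $\F_2[\La]$ is a domain. The image of $s$ is infinite, and its
elements are invariant under inversion in $\La$. We identify an element
of $\F_2[\La]$ with its support, so that $\beta\in s(\tau)$ makes
sense.

Let $\delta$ be the characteristic function of the
$\Gal(F^\sep/F)$-orbit of $[z_j,g]_K$. For $\tau\in\T$ put
$$
Z_\tau=\sum_{y\in X_K(\bar F)}\delta(\tau y)\cdot y .
$$
This is a finite Galois-invariant sum of points with CM by $M$, hence a
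divisor defined over $F$. For a place $o$ of $F$, let
$\chi_o:F_o^\times\to\Z/2\Z$ be the character whose kernel is the group
of norms from $M_o$.
\end{notn}

\begin{prop}\label{prop-rec}
There are $\tau_1\in\T$ with $s(\tau_1)\neq0$, and a rational function
$f$ on $X_K$ with divisor $Z_{\tau_1}$, having the following property.
For $\nu\mid u$, $u\in\Sigma$, and $\tau\in\T$, put
$$
\lambda_\nu(\tau)=\chi_u\bigl(N_{L_\nu/F_u}f(\tau P_K)\bigr).
$$
Then $\sum_\nu\lambda_\nu(\tau)=0$ for all $\tau\in\T$, the sum being
over the places of $L$ above $\Sigma$.
\end{prop}
\begin{proof}
The group $\Pic(X_K)$ is finitely generated by the Lang--N\'eron
theorem \cite{LN}. The kernel of $\Pic(\cX)\to\Pic(X_K)$ comes from the
finite class group of the ring $\cO(\cX)$. Hence $\Pic(\cX)$ is
finitely generated. Let $\T'$ be the additive group of those $\tau$ for
which the closure of $Z_\tau$ in $\cX$ is the divisor of a function
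$f_\tau$. Then $\T/\T'$ is finitely generated.

If $o\notin S$ does not split in $M$, then the closure of $Z_\tau$
misses $\cX_o^\ord$, by Theorem \ref{thm-red}. Therefore $f_\tau$ is a
unit along $\cX_o^\ord$. Restriction gives a homomorphism
$$
\T'\to\Bigl(\prod_{o\notin S,\ o\text{ ramified in }M}
\cO(\cX_o^\ord)^\times\Bigr)\Big/\cO(\cX)^\times .
$$
The target is finitely generated, since each $\cX_o^\ord$ is a smooth
curve over a finite field. Let $\T''$ be the kernel. As $\T/\T''$ is
finitely generated and $s(\T)$ is not, there is $\tau_1\in\T''$ with
$s(\tau_1)\neq0$. We normalize $f=f_{\tau_1}$ so that it restricts to
$1$ on $\cX_o^\ord$ for all $o\notin S$ ramified in $M$.

The cycle $\tau P_K$ is defined over $L$ and contains no CM point, so
$f(\tau P_K)\in L^\times$. Let $b\in F^\times$ be its norm. By
reciprocity $\sum_o\chi_o(b)=0$, and it remains to see that
$\chi_o(b)=0$ for $o\notin\Sigma$. This is clear if $o$ splits in $M$.
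Otherwise $o\notin S$, so all points of $\tau P_K$ are ordinary at all
places above $o$. Hence $b$ is a unit at $o$, and
$b\equiv1\pmod{\varpi_o}$ if $o$ ramifies in $M$. Since $q$ is odd, $b$
is a local norm in both cases.
\end{proof}

Now we study the terms $\lambda_\nu$. Call $\nu$ \textit{negligible} if
there is $\tau\in\T$ with $s(\tau)\neq0$ such that $\lambda_\nu$
vanishes on the ideal $\tau\T$.

\begin{lem}\label{lem-negl}
Let $\nu\mid u$, $u\in\Sigma$. Then $\nu$ is negligible unless
$F_u(z_\nu)=M_u$ and $L_\nu=F_u$.
\end{lem}
\begin{proof}
Put $N=F_u(z_\nu)$. If $N=M_u=L_\nu$, then $\lambda_\nu=0$. Suppose
$N\neq M_u$. Then no point of $G^u(F_u)z_\nu$ has CM by $M$, so
$$
\phi(a,g')=f([az_\nu,g']_K)
$$
is a continuous $N^\times$-valued function on the compact space
$G^u(F)\backslash(G^u(F_u)\times\bG/K)$. Let
$B=\varpi_u^{2\Z}(1+\fm_N)$, where $\fm_N$ is the maximal ideal of the
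ring of integers of $N$. This is an open subgroup of finite index in
$N^\times$. By compactness, $\phi$ modulo $B$ is right-invariant under
a compact open subgroup $K'\subset G^u(F_u)$. The $N^\times/B$-valued
functions on the finite set
$$
G^u(F)\backslash(G^u(F_u)/K'\times\bG/K)
$$
form a finite $\T$-module. Its annihilator $I$ has finite index in
$\T$, so $s(I)\neq0$. For $\tau\in I$ we have
$f(\tau P_K)\in B\cap L_\nu$. All elements of this group are squares in
$L_\nu$, and hence $\lambda_\nu(\tau)=0$.
\end{proof}

Suppose now that $F_u(z_\nu)=M_u$ and $L_\nu=F_u$. The point
$[z_\nu,g_\nu]_K$ equals its conjugate, so there is
$\gamma_\nu\in G^u(F)$ with
\begin{equation}\label{eq-gamma}
\bar z_\nu=\gamma_\nu z_\nu,\qquad\gamma_\nu g_\nu K=g_\nu K.
\end{equation}
As before, $\gamma_\nu$ has order $2$ and generates a quadratic field
$E_\nu\subset D^u$. For example, $\nu_0$ is such a place, with
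$\gamma_{\nu_0}=\gamma$: the Galois group of $F_v$ preserves $P\bG$, so
$L_{\nu_0}=F_v$.

Let $\cV$ be the set of these places for which $E_\nu\cong E$. For
$\nu\in\cV$ we fix such an isomorphism, and thus embed $H$ into $G^u$.
If $u=v$, then by the Skolem--Noether theorem we can change the
representative $(z_\nu,g_\nu)$ so that this is the original embedding
and $\gamma_\nu=\gamma$. For $\nu\in\cV$ and $t\in H(\A)$ put
$$
y_\nu(t)=[t_uz_\nu,\ t^\Sigma g_\nu]_K,
$$
where $t_u$ and $t^\Sigma$ are the components of $t$ at $u$ and away
from $\Sigma$. Since $\gamma_\nu$ commutes with $t$, (\ref{eq-gamma})
shows that $y_\nu(t)\in X_K(F_u)$.

Let $\cN_u$ be the group of cycles generated by the sums $y+\bar y$,
where $y=[z',g']_K$ with $z'\in M_u-F_u$ and $g'\in\bG$. It is stable
under $\T$.

\begin{lem}\label{lem-brauer}
Every place of $L$ above $\Sigma$ which is not in $\cV$ is negligible.
If $\nu\in\cV$ lies above $u$, then for all $\tau\in\T$ and
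$t\in H(\A)$
\begin{equation}\label{eq-brauer}
\tau y_\nu(t)\equiv\sum_{\beta\in s(\tau)}y_\nu(\beta t)\pmod{\cN_u},
\end{equation}
and
\begin{equation}\label{eq-lambda}
\lambda_\nu(\tau)=\sum_{\beta\in s(\tau)}\chi_u\bigl(f(y_\nu(\beta))\bigr).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem-negl} we may assume that (\ref{eq-gamma}) holds. Let
$o\notin S$, and consider a vertex of the tree at $o$ fixed by
$\gamma_\nu$, such as the one given by $g_\nu$. On a lattice
representing this vertex, $\gamma_\nu$ is given by an invertible matrix
of trace $0$. As $q$ is odd, its reduction has distinct eigenvalues.
Hence $o$ is unramified in $E_\nu$. If $o$ is inert, then $\gamma_\nu$
fixes no neighbor of the vertex. If $o$ splits, then $\gamma_\nu$ fixes
exactly two neighbors, obtained by multiplying one of the two
eigenlattices by $\varpi_o$. Two neighbors exchanged by $\gamma_\nu$
give conjugate points of $X_K$.

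For $\nu\in\cV$ this proves (\ref{eq-brauer}) when $\tau=\tau_o$. The
general case follows, because $\cN_u$ is a $\T$-module containing all
the cycles $2y_\nu(t)$. The value of $f$ on a cycle in $\cN_u$ without
CM points is a norm from $M_u$. So (\ref{eq-brauer}) with $t=1$ gives
(\ref{eq-lambda}).

If $\nu\notin\cV$, choose $o\notin S$ which is split in $E$ and inert
in $E_\nu$. Then $\tau_o[z_\nu,g_\nu]_K\in\cN_u$. Hence $\lambda_\nu$
vanishes on $\tau_o\T$, while $s(\tau_o)\neq0$.
\end{proof}

Choose a compact open subgroup $U\subset H(\A^\Sigma)$ under which all
the maps $y_\nu$, $\nu\in\cV$, are invariant. They then factor through
the profinite group $\cH=H(F)\backslash H(\A)/U$. Let $\cH_v$ be the
quotient of $\cH$ by the image of $\prod_{u\in\Sigma-\{v\}}H(F_u)$.
This product is compact, because $E\subset D^v$ is not split at these
places. The maps $y_\nu$ with $\nu\mid v$ factor through $\cH_v$, and
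we define a function $\Delta:\cH_v\to\F_2$ by
$$
\Delta(t)=\sum_{\nu\in\cV,\ \nu\mid v}
\delta\bigl(y_\nu(t)+y_\nu(t^{-1})\bigr).
$$

\begin{prop}\label{prop-nonzero}
For each non-zero $c\in\F_2[\La]$ there is $t\in H(\A)$ such that
$\sum_{\beta\in c}\Delta(\beta t)=1$.
\end{prop}
\begin{proof}
The map $H(F_v)\to\cH_v$ is open. The orbit map $h\mapsto hz_\nu$ on
$H(F_v)$ is an injective immersion, since $z_\nu$ is not fixed by $H$.
By Lemma \ref{lem-M}(3), the preimage under $y_\nu$ of a point with CM
by $M$ is discrete in $\cH_v$. It is also closed, hence finite. Thus
$\Delta$ has finite support.

We claim that $\Delta\neq0$. By Lemma \ref{lem-mirror} there is
$a\in H(F_v)$ with $az=z_j$. Then $\delta(y_{\nu_0}(a))=1$, and we show
that this is the only non-zero term in $\Delta(a)$. Suppose
$\delta(y_\nu(a^\epsilon))\neq0$ with $\epsilon=\pm1$. Then
$a^\epsilon z_\nu$ has CM by $M$, so Lemma \ref{lem-mirror} gives
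$a^\epsilon z_\nu=hz_j=haz$ with $h\in H(F)$. If $\epsilon=1$, then
$z_\nu=hz$, and $\nu=\nu_0$ by Lemma \ref{lem-distinct}. Suppose
$\epsilon=-1$. The element $j$ fixes $z_j$ and acts on $H$ by
inversion, so
$$
jz=ja^{-1}z_j=az_j=a^2z.
$$
Therefore $z_\nu=ha^2z=hjz$. Again $\nu=\nu_0$, and now $z$ is fixed by
the non-trivial element $hj$ of $G^v(F)$. This is impossible, as $P$
has no CM. Hence $\Delta(a)=1$.

The group $\La$ injects into $\cH_v$. Indeed, if $\beta\in\La$ is the
product of $h\in H(F)$ and an element of $U\prod_{u\neq v}H(F_u)$, then
the components at $v$ give $h=1$. Thus $\beta$ lies in the compact
group $U$, and $\beta=1$. Consequently the finitely supported functions
$\cH_v\to\F_2$ form a free module over the domain $\F_2[\La]$, and $c$
does not annihilate $\Delta$.
\end{proof}

\vspace{0.1in}

\noindent\textit{Proof of Theorem \ref{thm-main}.}
Since $\F_2[\La]$ is a domain, Lemma \ref{lem-brauer} gives a single
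$\tau_0\in\T$ with $s(\tau_0)\neq0$ such that $\lambda_\nu$ vanishes on
$\tau_0\T$ for all $\nu\notin\cV$. For $u\in\Sigma$ and $t\in H(\A)$,
consider the cycle of $F_u$-rational points
$$
C_u(t)=\sum_{\nu\in\cV,\ \nu\mid u}\ \sum_{\beta\in s(\tau_0)}
\bigl(y_\nu(\beta t)+y_\nu(\beta t^{-1})\bigr).
$$
Let $\cH^\circ\subset\cH$ be the open set on which no $C_u(t)$ contains
a zero or a pole of $f$. The function
$$
\Psi(t)=\sum_{u\in\Sigma}\chi_u\bigl(f(C_u(t))\bigr)
$$
is locally constant on $\cH^\circ$. If $o\notin S$ splits in $E$, then
the cycles $C_u(t_o)$ contain no CM point. By (\ref{eq-lambda}) and
Proposition \ref{prop-rec},
$$
\Psi(t_o)=\Psi(t_o^{-1})=\sum_\nu\lambda_\nu(\tau_0\tau_o)=0.
$$
The group $\cH$ is a profinite quotient of the idele class group of
$E$, and the places of $E$ which are split over $F$ have Dirichlet
density $1$. So the elements $t_o^{\pm1}$ are dense in $\cH$, by the
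Chebotarev density theorem. We conclude that
\begin{equation}\label{eq-zero}
\Psi=0\quad\text{on }\cH^\circ.
\end{equation}

On the other hand, $\delta$ is Galois-invariant, so it takes even
values on $\cN_v$. The element $c=s(\tau_0\tau_1)$ is non-zero and
invariant under inversion. Hence (\ref{eq-brauer}) gives
$$
\delta(\tau_1C_v(t))\equiv\sum_{\beta\in c}\Delta(\beta t)\pmod 2 .
$$
By Proposition \ref{prop-nonzero} we can choose $t\in H(\A)$ for which
the integer $n=\delta(\tau_1C_v(t))$ is odd. For $u\in\Sigma-\{v\}$,
changing the component of $t$ at $u$ affects only the cycle $C_u(t)$.
By Lemma \ref{lem-M}(3), this cycle avoids the zeros and poles of $f$
when that component lies outside a discrete subset of $H(F_u)$. We
choose these components accordingly.

Let $h\neq1$ vary in a small neighborhood of $1$ in $H(F_v)$, and let
$x(h)\in F_v$ be a local coordinate vanishing at $1$. The order of $f$
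at a point $y$ is $\delta(\tau_1y)$, and the uniformization is \'etale
at the zeros and poles of $f$. Therefore $th\in\cH^\circ$, and
$$
f(C_v(th))=b\,x(h)^n(1+O(x(h)))
$$
for some $b\in F_v^\times$. The terms of $\Psi(th)$ with $u\neq v$ do
not depend on $h$. As $n$ is odd,
$$
\Psi(th)=\chi_v(x(h))+\text{constant}.
$$
Since $M_v$ is a field, $\chi_v$ takes both values in every punctured
neighborhood of $0$. This contradicts (\ref{eq-zero}).
\hfill$\square$

\vspace{0.1in}

\noindent\textit{Proof of Corollary \ref{cor-main}.}
Let $\Gamma\subset G^\infty(F)$ be the image of the unit group of a
maximal $\F_q[T]$-order of $D$, so that $X^R=\Gamma\backslash
\Omega_\infty$ over $\Fi$. Because $R$ contains a place of even degree,
$\Gamma$ is torsion-free; see the proof of \cite[Thm.~4.4]{PapHyp}.
Hence it acts freely on $\Omega_\infty$. Choose an embedding
$\bar F\to\C_\infty$ under which the image of $P$ in $X^R/w_\fa$ is
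$\Fi$-rational, and let $z\in\Omega_\infty$ lie above $P$. Then
$[\Fi(P):\Fi]\leq2$, and $z$ is separable over $\Fi$.

If $\sigma\in\Gal(\Fi^\sep/\Fi)$ fixes $P$, then $\sigma z=\alpha z$
with $\alpha\in\Gamma$. For some $k\geq1$ we have
$\alpha^kz=\sigma^kz=z$, so $\alpha=1$. Thus $\Fi(z)=\Fi(P)$. Since
$z\notin\Fi$, this field is quadratic over $\Fi$, and the conjugate of
$P$ is $w_\fa P$. As $w_\fa$ is induced by an element of $G^\infty(F)$,
we get $\bar z\in G^\infty(F)z$. So $P$ is real at $\infty$, and
Theorem \ref{thm-main} applies.\hfill$\square$

\begin{rem}
For the hyperelliptic curves $X^R$ of \cite{PapHyp}, the set $R$
consists of places of degrees $1$ and $2$, and the hyperelliptic
involution belongs to $W$. So the corollary applies to all points lying
above $F$-rational points of the genus-zero quotient.
\end{rem}

\begin{rem}
Theorem \ref{thm-main} does not settle the question for all algebraic
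points. Poonen's examples \cite{Poonen} show that some hypothesis is
needed for Drinfeld modules, and we do not know the exact condition for
$X^R$. The proof also gives no useful lower bound for the number of
supersingular places of bounded degree, and it uses throughout that $q$
is odd.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} S. Baba and H. Granath, \textit{Primes of superspecial
reduction for QM abelian surfaces}, Bull. Lond. Math. Soc. \textbf{40}
(2008).

\bibitem{BS} A. Blum and U. Stuhler, \textit{Drinfeld modules and
elliptic sheaves}, in: Vector bundles on curves: new directions,
Lecture Notes in Math. \textbf{1649}, Springer, 1997.

\bibitem{Brown} M. L. Brown, \textit{Singular moduli and supersingular
moduli of Drinfeld modules}, Invent. Math. \textbf{110} (1992).

\bibitem{Chen} F. Chen, \textit{Infinitely many supersingular primes
for abelian varieties parametrized by Shimura curves},
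arXiv:2612.35850.

\bibitem{David} C. David, \textit{Supersingular reduction of Drinfel'd
modules}, Duke Math. J. \textbf{78} (1995).

\bibitem{E1} N. Elkies, \textit{The existence of infinitely many
supersingular primes for every elliptic curve over $\mathbb Q$},
Invent. Math. \textbf{89} (1987).

\bibitem{E2} N. Elkies, \textit{Supersingular primes for elliptic
curves over real number fields}, Compositio Math. \textbf{72} (1989).

\bibitem{E3} N. Elkies, \textit{On elliptic $K$-curves}, in: Modular
curves and abelian varieties, Progr. Math. \textbf{224}, Birkh\"auser,
2004.

\bibitem{Hausberger} T. Hausberger, \textit{Uniformisation des
vari\'et\'es de Laumon--Rapoport--Stuhler et conjecture de
Drinfeld--Carayol}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem{Jao} D. Jao, \textit{Supersingular primes for points on
$X_0(p)/w_p$}, J. Number Theory \textbf{113} (2005).

\bibitem{LN} S. Lang and A. N\'eron, \textit{Rational points of abelian
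varieties over function fields}, Amer. J. Math. \textbf{81} (1959).

\bibitem{LRS} G. Laumon, M. Rapoport and U. Stuhler,
\textit{$\cD$-elliptic sheaves and the Langlands correspondence},
Invent. Math. \textbf{113} (1993).

\bibitem{LMPT} W. Li, E. Mantovan, R. Pries and Y. Tang,
\textit{Infinitely many primes of basic reduction for some abelian
fourfolds}, arXiv:2511.05322.

\bibitem{PapGenus} M. Papikian, \textit{Genus formula for modular
curves of $\cD$-elliptic sheaves}, Arch. Math. \textbf{92} (2009).

\bibitem{PapHyp} M. Papikian, \textit{On hyperelliptic modular curves
over function fields}, Arch. Math. \textbf{92} (2009).

\bibitem{PapLocal} M. Papikian, \textit{Local diophantine properties of
modular curves of $\cD$-elliptic sheaves}, J. Reine Angew. Math.
\textbf{664} (2012).

\bibitem{Poonen} B. Poonen, \textit{Drinfeld modules with no
supersingular primes}, Internat. Math. Res. Notices (1998), no.~3.

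\bibitem{Sadykov} M. Sadykov, \textit{Two results in the arithmetic of
Shimura curves}, Ph.D. thesis, Columbia University, 2004.

\bibitem{TV} D. Treumann and A. Venkatesh, \textit{Functoriality, Smith
theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183}
(2016).

\end{thebibliography}

\end{document}
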